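\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb,braket}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Aut}{Aut}

\title{A Sharp Loop Selection Rule for BPS Correlators in $\text{AdS}_3/\text{CFT}_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We determine exactly which genera contribute to the correlators of the
lowest BPS twist fields of $\text{Sym}_N(\mathbb{T}^4)$, the dual of the tensionless
string on $\text{AdS}_3\times{\rm S}^3\times\mathbb{T}^4$. For spins $j_1,\dots,j_n$,
genus $g$ contributes if and only if the spins fuse to the vacuum in $\mathfrak{su}(2)$
at level $j_1+\dots+j_n-g$. The contribution then has a zero of order $g$ where the
R-symmetry polarisations equal the positions, and we find its leading coefficient.
The vanishing statement extends to arbitrary non-BPS states, and a version weaker by
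one unit follows directly on the worldsheet. As an application, an integrated
four-point function is shown to be one-loop exact, and its dependence on the
$\mathbb{T}^4$ moduli is obtained in closed form for all twists and finite $N$.}

\begin{document}
\maketitle

\section{Introduction}

Strings on $\text{AdS}_3\times{\rm S}^3\times\mathbb{T}^4$ with one unit of NS-NS flux
are dual to the symmetric orbifold $\text{Sym}_N(\mathbb{T}^4)$ \cite{EGG1,EGG2}. The
worldsheet correlators localise to the covering surfaces of Lunin and Mathur
\cite{LM1,LM2}, see \cite{EGG2,DGGK,E,K}, and so the genus of the cover counts string
loops. Gaberdiel and Nairz \cite{GN} showed that for BPS states both sides reduce to
the same $\mathfrak{su}(2)_1$ correlator on the cover, up to an undetermined prefactor.
They evaluated this correlator for a family of three-point functions on the sphere.

Much more is now known at tree level, both for the tensionless string \cite{DKN} and
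for general flux \cite{IKT}. Higher genus BPS correlators are less well understood.
For extremal correlators, which only probe the chiral ring, higher genus contributions
are known to drop out \cite{LS,PRR,LT,AT}. General BPS correlators depend on
cross-ratios and are not protected. To our knowledge it has not been determined which
loop orders contribute to them.

In this paper we answer this question. Let $\sigma_w^-$ be the BPS state of spin
$j=(w-1)/2$ in the $w$-cycle sector, and write $J=j_1+\dots+j_n$. Our main result is
the following selection rule.
\begin{quote}
\emph{The genus $g$ part of the connected correlator
$\langle\sigma^-_{w_1}\cdots\sigma^-_{w_n}\rangle$ is non-zero if and only if the
$j_i$ are integrable spins of $\mathfrak{su}(2)_{J-g}$ whose fusion product contains
the vacuum. In that case it vanishes to order exactly $g$, in each chirality, when the
R-symmetry polarisations $y_i$ approach the positions $x_i$.}
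\end{quote}
The zero at $y=x$ persists for non-BPS states: its order is at least
$g-\lfloor M/2\rfloor$, where $M$ is the total number of left-moving fermionic magnons.
Three-point functions of such states therefore stop at $\lfloor M/2\rfloor$ loops,
however large the twists are. For BPS states we also calculate the contribution of every
cover with its normalisation, see eq.~(\ref{det}). This leads to the finite $N$ formula
(\ref{integrated}) for an integrated four-point function with arbitrary twists.

Several ingredients are borrowed. Lunin and Mathur already compared the selection rules
of genus zero three-point functions with those of an $\mathfrak{su}(2)$ WZW model
\cite[Section~8.2]{LM1}. The configuration $y=x$ is the twist of \cite{DP}, which was
used for $\text{AdS}_3$ in \cite{RRZ}. The cancellation of determinants that we exploit
is familiar from the $\mathcal{N}=4$ topological string \cite{BV,OV}, and the relation
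between zeros at $y=x$ and fusion rules is that of \cite{FSV,B}.

We begin in Section~\ref{sec:orb} with the vanishing statement for arbitrary states of
the orbifold. Section~\ref{sec:ws} explains what holds on the worldsheet. In
Section~\ref{sec:bps} we calculate the BPS correlators, complete the derivation of the
selection rule, and evaluate the integrated correlator. We conclude in
Section~\ref{sec:concl}, and Appendix~\ref{app} counts the genus one covers.

\section{The Symmetric Orbifold}\label{sec:orb}

In this section we set up the covering space method so that no conformal anomaly
appears. The vanishing statement then follows from a contour deformation.

\subsection{The Setup}

The seed theory has four bosons and, for each chirality, two complex fermions. We call
the left-moving fermions $\theta^A$ and $\rho_A$, $A=1,2$, with
$\rho_A(x)\theta^B(0)\sim\delta_A^B/x$. They have R-charge $+\frac12$ and $-\frac12$,
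respectively, and the R-currents are $K^+=\theta^1\theta^2$ and $K^-=\rho_2\rho_1$.
Right-movers carry a bar. To a state $\phi$ in the $w$-cycle sector, $w\geq2$, we
associate the field
\be
\phi(x,y)=V\bigl(e^{yK_0^-+\bar y\bar K_0^-}\phi,\,x\bigr)\ .
\ee
It is a polynomial in $y$ and $\bar y$, which we treat as independent variables.

The connected correlator of $n$ such fields, at distinct finite points $x_i$, is
\cite{LM1}
\be\label{sum}
G=\prod_{i=1}^n\sqrt{\frac{w_i\,(N-w_i)!}{N!}}\ \sum_\Gamma
\frac{N!}{(N-d)!}\,\frac{G_\Gamma}{|\Aut\Gamma|}\ .
\ee
The sum is over connected covers $\Gamma:\Sigma\to S^2$ of degree $d\leq N$ that have
one ramification point $z_i$ of index $w_i$ over each $x_i$, and no others. The genus
of $\Sigma$ is fixed by
\be\label{RH}
d+g-1=\sum_i\frac{w_i-1}{2}\ .
\ee
Furthermore, $G_\Gamma$ is the correlator for a fixed choice of cycles $\pi_i\in S_d$
with $\pi_1\cdots\pi_n=1$ that describe the monodromy of $\Gamma$. By the genus $g$
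part we mean the sum of $G_\Gamma/|\Aut\Gamma|$ over the covers of genus $g$. It does
not depend on $N$, and it enters (\ref{sum}) as soon as $N\geq d$. We denote the poles
of $\Gamma$ by $p_1,\dots,p_d$, and use local coordinates $\zeta$ in which
\be\label{local}
\Gamma=x_i+\zeta^{w_i}\quad\text{near }z_i\ ,\qquad
\Gamma=1/\zeta\quad\text{near }p_\ell\ .
\ee

\subsection{The Lift to the Covering Surface}

Fermion correlators on the plane do not depend on the conformal weights that we assign
to the fermions. We may therefore regard $\theta^A$ as a function and $\rho_A$ as a
one-form, as long as we keep the boundary condition $\theta^A,\rho_A=\mathcal{O}(1/x)$
at infinity. This condition says that $\theta^A$ has a zero there, and that
$\rho_A\,dx$ may have a simple pole. It is imposed by inserting
\be
U=\theta^1\theta^2\,\bar\theta^1\bar\theta^2
\ee
at infinity in every copy, with $\langle U\rangle_{S^2}=1$. With the new weights the
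seed theory has $c=4-2-2=0$. Its lift to $\Sigma$ thus involves neither a Liouville
factor nor a spin structure.

Near $z_i$ we expand $\theta^A=\sum_m\theta^A_m\zeta^{-m}$ and
$\rho_A=\sum_m\rho_{A,m}\zeta^{-m-1}d\zeta$. The vacuum $\ket0$ is annihilated by
$\theta^A_m$ for $m>0$ and by $\rho_{A,m}$ for $m\geq0$. The new dilation operator is
$L_0-K_0^3$, so the BPS states are those obtained from $\ket 0$ by the $\theta^A_0$
and $\bar\theta^A_0$. The one of lowest charge is $\sigma^-_w$, and it lifts to
$n_w\ket0$. We shall find from the two-point function that $n_w=1/w$. Since $K^+_{-1}$
lifts to $w\Res\,\theta^1\theta^2\,d\zeta/\zeta$, the state
$\sigma_w^+=K^+_{-1}\bar K^+_{-1}\sigma^-_w$, of spin $(w+1)/2$, lifts to $w^2n_w\,U$.

A general state lifts to $n_w\Phi$, where $\Phi$ is any state in the Fock space. In
the spirit of \cite{GGN} we refer to the oscillators $\theta^A_{-m}$ and $\rho_{A,-m}$
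with $m>0$ as fermionic magnons. On the base these are fractional fermion modes acting
on a BPS state. Finally, $K_0^-$ at $x_i$ lifts to
\be\label{R}
R_i=\Res_{z_i}\frac{\rho_2\,\rho_1}{d\Gamma}
=\frac1{w_i}\sum_{m+m'=-w_i}\rho_{2,m}\,\rho_{1,m'}\ .
\ee
Altogether we therefore have
\be\label{lift}
G_\Gamma=\Bigl\langle\,\prod_{\ell=1}^dU(p_\ell)\,\prod_{i=1}^n
n_{w_i}\bigl(e^{y_iR_i+\bar y_i\bar R_i}\Phi_i\bigr)(z_i)\Bigr\rangle_\Sigma\ .
\ee

\subsection{The Zero at \texorpdfstring{$y=x$}{y=x}}

Suppose that the $\Phi_i$ contain at most $M$ left-moving fermionic magnons in total.
The bosonic excitations and all right-moving excitations may be arbitrary. We claim
that, for every cover of genus $g\geq\lfloor M/2\rfloor$,
\be\label{vanish}
G_\Gamma=\mathcal{O}\Bigl((y-x)^{\,g-\lfloor M/2\rfloor}\Bigr)\ ,
\ee
where the exponent is the total degree in the $n$ variables $y_i-x_i$.

To see this, insert the one-form $\Gamma\rho_2\rho_1/d\Gamma$ into the correlator. Its
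only poles are at the $z_i$ and the $p_\ell$. By (\ref{local}) the residues are
$x_iR_i+\Lambda/w_i$ and $-\Lambda$, respectively, where
\be
\Lambda=\Res\frac{\zeta\,\rho_2\,\rho_1}{d\zeta}=\sum_m\rho_{2,-m}\,\rho_{1,m}\ .
\ee
The residues add up to zero, whichever states are inserted at these points. They also
commute with one another, so the identity can be exponentiated. Using
$e^\Lambda\theta^1_0\theta^2_0\ket0=(1+\theta^1_0\theta^2_0)\ket0$, and suppressing the
right-movers, we find
\be
G_\Gamma=\Bigl\langle\,\prod_\ell(1+\theta^1\theta^2)(p_\ell)\,
\prod_in_{w_i}\bigl(e^{(y_i-x_i)R_i}\,e^{-\Lambda/w_i}\,\Phi_i\bigr)(z_i)
\Bigr\rangle_\Sigma\ .
\ee
A term of $\Lambda$ with $m\neq0$ replaces a $\theta$-magnon by a $\rho$-magnon, and
the term with $m=0$ only removes zero modes. Thus $\Lambda$ preserves the number of
magnons, while each $R_i$ raises it by at most two. The terms of order $r$ in $y-x$
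therefore contain at most $M+2r$ fields $\rho$. On the other hand, $\rho_1$ and
$\rho_2$ have $g$ zero modes each, namely the holomorphic one-forms on $\Sigma$. The
correlator vanishes unless $M+2r\geq2g$, and this proves (\ref{vanish}).

\subsection{The Fusion Rules}\label{sec:fusion}

Now let the $\phi_i$ be $\mathfrak{su}(2)$ highest weight states of spins $j_i$, with
sum $J$. At fixed $x$ and $\bar y$, the polynomial $F(y)=G_\Gamma$ represents an
invariant functional on $V_{j_1}\otimes\dots\otimes V_{j_n}$. It is homogeneous of
degree $J$, and the lowering operator on the $i$-th factor acts as $\partial_{y_i}$.
Suppose that $F\neq0$, and that it vanishes to order at least $J-k$ at $y=x$.

We first note that $2j_i\leq k$. Indeed, the order of the zero is M\"obius invariant,
so we may move $x_i$ to infinity. The restriction of $F$ to $y_i=\infty$ is its
coefficient of $y_i^{2j_i}$. This is non-zero because $V_{j_i}$ is irreducible, and it
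has degree $J-2j_i$. Hence $J-k\leq J-2j_i$.

Next, $F(sx+y)=s^JF(x+y/s)$ has degree at most $k$ in $s$, so that
\be\label{block}
\Bigl(\sum_ix_i\,\partial_{y_i}\Bigr)^{k+1}F=0\ .
\ee
For $2j_i\leq k$, the invariant functionals satisfying (\ref{block}) form precisely the
space of $\mathfrak{su}(2)_k$ conformal blocks on the sphere with spins $j_i$ at the
points $x_i$ \cite{FSV}, \cite[Section~4]{B}. Its dimension is the multiplicity of the
vacuum in the fusion product. Together with (\ref{vanish}) this shows that
\be\label{necessary}
G_\Gamma\neq0\quad\Longrightarrow\quad 0\in j_1\times\dots\times j_n
\quad\text{at level}\quad k=J-g+\lfloor M/2\rfloor\ .
\ee

For $n=3$ the fusion rules require $J\leq k$. Three-point functions therefore only
receive contributions from
\be
g\leq\tfrac12\min(M,\bar M)\ .
\ee
In particular they are tree-level exact if the three states are BPS in the same
chirality, or if all their magnons are bosonic. For the states $\sigma^-_{w_i}$ the
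level in (\ref{necessary}) equals $d-1$. This is the level of the R-symmetry of the $d$
active copies once their centre of mass fermions have been removed.

\section{The Worldsheet Theory}\label{sec:ws}

We shall use two results of \cite{GN}. First, the worldsheet dual of $\sigma^\pm_w$
contains the $\mathfrak{su}(2)_1$ state $\ket{j,j}$ of charge $j=(w\pm1)/2$ and
conformal weight $j^2$. Second, the genus $g$ amplitude is a sum over the covers of
eq.~(\ref{sum}), and each term is a $y$-independent factor times an
$\mathfrak{su}(2)_1$ correlator
\be
F(y)=\Bigl\langle\,\prod_i\bigl(e^{y_iK^-_0}\ket{j_i,j_i}\bigr)(z_i)
\Bigr\rangle_\Sigma\ .
\ee
In this section $K^a_m$ denotes the modes on $\Sigma$, in the coordinates
(\ref{local}). In \cite{GN} this correlator is identified with that of the lifted
orbifold states. Given this identification, eqs.~(\ref{vanish}) and (\ref{necessary})
hold on the worldsheet with $M=0$, whatever the prefactor may be.

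At genus $g$ there are, however, $2^g$ conformal blocks of $\mathfrak{su}(2)_1$. It is
thus useful to have an argument that does not depend on which combination appears. The
residues of the one-form $\Gamma K^-$ are $x_iK_0^-+K^-_{w_i}$ at $z_i$, and $K^-_{-1}$
at $p_\ell$. The same contour deformation as before gives
\be\label{wsward}
F(y)=\Bigl\langle\,\prod_\ell\bigl(e^{-K^-_{-1}}\ket{0,0}\bigr)(p_\ell)\,
\prod_i\bigl(e^{(y_i-x_i)K_0^-}e^{-K^-_{w_i}}\ket{j_i,j_i}\bigr)(z_i)
\Bigr\rangle_\Sigma\ .
\ee
At level one, a state of charge $m$ has weight at least $m^2$. For $\nu>0$ the state
$(K^-_w)^\nu\ket{j,j}$ therefore vanishes unless $j^2-\nu w\geq(j-\nu)^2$, i.e.\ unless
$\nu\leq2j-w$. So each $p_\ell$ supplies at most one $K^-_{-1}$, each of the $n_+$
states $\sigma^+$ at most one $K^-_{w_i}$, and the states $\sigma^-$ none. By charge
conservation and (\ref{RH}), the total number of $K^-$ modes must be $J=d+n_++g-1$. It
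follows that
\be\label{wsvanish}
F(y)=\mathcal{O}\bigl((y-x)^{g-1}\bigr)\ .
\ee
By Section~\ref{sec:fusion}, the genus $g$ amplitude hence vanishes unless the spins
fuse to the vacuum at level $J-g+1$. Apart from localisation, this argument is
insensitive to the ghosts and to the measure.

The argument also applies to the orbifold $\text{Sym}_N({\rm K3})$. There the
left-moving BPS states have $2j-w\in\{-1,0,1\}$, and they lift to $\ket{j,j}$ times a
state on which the currents act trivially. A state with $2j=w$ raises $J$ and supplies
no $K^-_w$, so (\ref{wsvanish}) remains true. Since the right-movers were never used,
three-point functions of single-cycle states that are BPS on the left are one-loop
exact for K3.

\section{The BPS Correlators}\label{sec:bps}

We now return to the $\mathbb{T}^4$ orbifold and evaluate (\ref{lift}) for the states
$\sigma^{\epsilon_i}_{w_i}$, $\epsilon_i=\pm1$. We denote by $S$ the set of $i$ with
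$\epsilon_i=+1$, so that $J=d+|S|+g-1$.

\subsection{The contribution of a cover}

Choose a symplectic homology basis $A_\mu,B_\mu$ of $\Sigma$, with normalised
holomorphic one-forms $\omega_\mu$ and period matrix $\Omega$. We write
$\rho_A[c]=\frac1{2\pi i}\oint_c\rho_A$. The basic amplitude is
\be\label{theta}
\Bigl\langle U(p)\prod_{\mu=1}^g\bigl|\rho_2[A_\mu]\,\rho_1[A_\mu]\bigr|^2
\Bigr\rangle_\Sigma=\Theta(\Omega)\equiv\sum_{p^1,\dots,p^g}
e^{i\pi(p_L^\mu\cdot p_L^\nu\,\Omega_{\mu\nu}
-p_R^\mu\cdot p_R^\nu\,\bar\Omega_{\mu\nu})}\ ,
\ee
where each $p^\mu$ runs over the Narain lattice. Here and below, $|\cdot|^2$ denotes
the product with the right-moving counterpart. Eq.~(\ref{theta}) is the usual
cancellation of determinants. At fixed loop momenta each real boson contributes a
chiral factor $Z_1^{-1/2}$, and each $(\rho,\theta)$ system with these insertions
contributes $Z_1$ \cite{VV}, see also \cite{OV}. The overall constant equals one on the
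torus, where the amplitude is a trace, and hence in general by degenerating $\Sigma$
into tori.

In (\ref{lift}) the field $U$ now appears at the $p_\ell$, and at the $z_i$ with
$i\in S$. As a function of the position of any one $\rho_A$, the correlator is thus a
one-form with at most simple poles at these points. Such one-forms make up a space
$\mathcal V$ of dimension $g+d+|S|-1=J$. Let $c_1,\dots,c_J$ be the $A$-cycles, followed
by small circles around all these poles except $p_d$. Let $\alpha_r$ be the basis of
$\mathcal V$ with $\frac1{2\pi i}\oint_{c_s}\alpha_r=\delta_{rs}$. We can then replace
each $\rho_A$ by $\sum_r\rho_A[c_r]\,\alpha_r$, and obtain
\be
\sum_iy_iR_i=\sum_{r,s}Q_y(\alpha_r,\alpha_s)\,\rho_2[c_r]\,\rho_1[c_s]\ ,\qquad
Q_y(\alpha,\beta)=\sum_iy_i\Res_{z_i}\frac{\alpha\,\beta}{d\Gamma}\ .
\ee
Charge conservation selects the $J$-th order term of the exponential, which equals
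$\det Q_y\,\prod_r\rho_2[c_r]\rho_1[c_r]$. The small circles remove the corresponding
fields $U$, and what remains is (\ref{theta}). With $n_w=1/w$ we conclude that
\be\label{det}
G_\Gamma=\prod_iw_i^{\epsilon_i}\ \bigl|\det Q_y(\alpha_r,\alpha_s)\bigr|^2\
\Theta(\Omega)\ .
\ee

\subsection{The leading coefficient}

The residue theorem for $\Gamma\alpha\beta/d\Gamma$ gives
\be
Q_x(\alpha,\beta)=\sum_\ell\Res_{p_\ell}\alpha\,\Res_{p_\ell}\beta
-\sum_{i\in S}\frac1{w_i}\Res_{z_i}\alpha\,\Res_{z_i}\beta\ .
\ee
The holomorphic forms $\alpha_\mu=2\pi i\,\omega_\mu$ lie in the kernel of $Q_x$. On the
remaining basis vectors, $Q_x$ is a diagonal form with entries $\lambda=1$ and
$\lambda=-1/w_i$, restricted to residue vectors of sum zero. The determinant of this
block is
\be
\Bigl(\prod\lambda\Bigr)\Bigl(\sum\lambda^{-1}\Bigr)
=\Bigl(d-\sum_{i\in S}w_i\Bigr)\prod_{i\in S}\Bigl(-\frac1{w_i}\Bigr)\ .
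\ee
For $\langle\sigma^-_w\sigma^-_w\rangle$ we have $g=0$ and $d=w$, so that
$G_\Gamma=n_w^2w^2$ at $y=x$. Comparing with the unit normalised two-point function
$|y_{12}/x_{12}|^{2(w-1)}$ fixes $n_w=1/w$, as anticipated.

The holomorphic block of $Q_y=Q_x+Q_{y-x}$ is determined by Rauch's variational formula
\be
\frac{\partial\Omega_{\mu\nu}}{\partial x_i}
=2\pi i\,\Res_{z_i}\frac{\omega_\mu\,\omega_\nu}{d\Gamma}\ .
\ee
This holds for any $w_i$. Indeed, $\partial_{x_i}\omega_\mu$, taken at fixed $\Gamma$,
has vanishing $A$-periods, and its only pole is at $z_i$, with the principal part of
$-d(\omega_\mu/d\Gamma)$. Its $B$-periods then follow from the Riemann bilinear
relations. Expanding the determinant in (\ref{det}) we arrive at
\be\label{leading}
G_\Gamma=\frac{\Theta(\Omega)}{w_1\cdots w_n}\,
\biggl|\Bigl(d-\sum_{i\in S}w_i\Bigr)
\det\Bigl(2\pi i\sum_i(y_i-x_i)\frac{\partial\Omega}{\partial x_i}\Bigr)
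+\mathcal{O}\bigl((y-x)^{g+1}\bigr)\biggr|^2\ .
\ee

\subsubsection{Two consistency checks}

For $n=3$ and $g=0$, eq.~(\ref{leading}) gives
$(1+\sum_i\epsilon_iw_i)^2/(4w_1w_2w_3)$ at $y=x$. This is the structure constant of
\cite[eq.~(6.39)]{LM2}, written in the $y$-basis.

As a test at genus one, consider the double cover for four fields $\sigma_2^-$, and set
$y_i=x_i$ for $i\leq3$. The determinant is linear in $y_4$, so that
$G_\Gamma=\pi^2|y_4-x_4|^2|\partial_{x_4}\tau|^2\,\Theta(\tau)$ exactly. As
$x_4\to x_3$ we have $e^{2\pi i\tau}\propto x_{43}^2$, and hence
$G_\Gamma\simeq|y_{43}/x_{43}|^2$. This is the product of two-point functions, with the
correct coefficient.

\subsection{The selection rule is sharp}

Let all states be of type $\sigma^-$. We have seen in (\ref{necessary}) that the fusion
rules at level $k=J-g=d-1$ are necessary. Let us now assume that they hold. Then there
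are spins $s_1=j_1,s_2,\dots,s_n=0$ such that each triple $(s_{i-1},j_i,s_i)$ obeys the
triangle inequalities, and has an integer sum that is at most $k$.

We first construct a cover for which every partial product $\Pi_i=\pi_1\cdots\pi_i$ is
a single cycle of length $2s_i+1$. (For $s_i=0$ this means the identity, with one
marked letter.) Start with any $w_1$-cycle $\pi_1\in S_d$. Given $\Pi_{i-1}$, define
\be
r=s_{i-1}+j_i-s_i\ ,\qquad r'=s_i+j_i-s_{i-1}\ .
\ee
The triangle inequalities say that $0\leq r\leq2s_{i-1}$ and $r'\geq0$. The level
constraint says that at least $r'$ of the $d$ letters lie outside $\Pi_{i-1}$. We can
therefore replace $r$ consecutive letters of the cycle by $r'$ letters from outside,
\be
\Pi_{i-1}=(u\ a_1\cdots a_r\ \cdots)\quad\longrightarrow\quad
\Pi_i=(u\ b_1\cdots b_{r'}\ \cdots)\ .
\ee
Then $\pi_i=\Pi_{i-1}^{-1}\Pi_i=(u\ b_1\cdots b_{r'}\ a_r\cdots a_1)$ is a cycle of
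length $r+r'+1=w_i$, and $\Pi_n=1$.

For the $b$'s we take letters that have not appeared before, as long as there are any.
Since $w_1$ and all the $r'$ add up to $J+1\geq d$, every letter is eventually used.
Moreover each $\pi_i$ with $i\geq 2$ moves a letter $u$ that has appeared earlier, so
the monodromy is transitive. By (\ref{RH}) we have found a connected cover of genus
$g$.

Now put $x_i=t^{\,n-i}$ and let $t\to0$. The base degenerates into a chain of
three-punctured spheres with monodromies $(\Pi_{i-1},\pi_i,\Pi_i^{-1})$. Each triple
has one non-trivial orbit, of size $s_{i-1}+j_i+s_i+1$, and this has genus zero by the
Riemann--Hurwitz formula. All components of our limiting cover are thus spheres, and
its dual graph has $g$ loops.

For any cover, the period matrix in a basis adapted to the degeneration behaves as
\be
2\pi i\,\Omega=\mathcal B_\Gamma\log t+(\text{holomorphic in a root of }t)\ ,
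\ee
where $\mathcal B_\Gamma$ is real and positive semi-definite, with rank equal to the
number of loops of the dual graph. This is the standard Picard--Lefschetz behaviour,
see e.g.\ \cite[Chapter~III]{F}. The function $\Theta$ stays bounded in the limit, and
it tends to one if $\mathcal B_\Gamma$ is definite. Let us take
$y_i-x_i=\eta\,t\,\partial_tx_i$ in (\ref{leading}). As $t\to0$, the coefficient of
$|\eta|^{2g}$ in the genus $g$ part tends to
\be
\frac{d^2}{w_1\cdots w_n}\sum_\Gamma\frac{(\det\mathcal B_\Gamma)^2}{|\Aut\Gamma|}\ .
\ee
No term is negative, and the cover constructed above gives a positive term. The genus
$g$ part is therefore non-zero at every point of the Narain moduli space, and for
generic $x$ its zero at $y=x$ has order exactly $g$. This completes the derivation of
the selection rule.

The rule is stronger than the existence of a cover. For example, five fields
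$\sigma^-_3$ admit a cyclic triple cover of genus three. It does not contribute,
because an odd number of spin one fields cannot fuse to the vacuum at level two.

\subsection{Four-point functions}

For four fields $\sigma^-_{w_i}$ with $J\in\mathbb{Z}$ we define
\be\label{abc}
\begin{gathered}
a=|j_1+j_2-j_3-j_4|\ ,\quad b=|j_1-j_2+j_3-j_4|\ ,\quad c=|j_1-j_2-j_3+j_4|\ ,\\
e=1+\tfrac12(J-a-b-c)\ .
\end{gathered}
\ee
At level $J-g$, the spin exchanged in the $(12)$ channel ranges from $\frac12(b+c)$ to
$\frac12(J-a)-g$. Thus $e$, which we assume to be positive, is the number of
$\mathfrak{su}(2)$ singlets, and precisely the genera
\be
g=0,1,\dots,e-1
\ee
contribute. Note that $e\leq\min_iw_i$. A correlator containing $\sigma^-_2$ is
therefore one-loop exact, however long the other three cycles are.

For arbitrary twists there is also a one-loop exact observable. We set $y_i=x_i$ for
$i\leq3$, write $(x_4,y_4)=(x,y)$, and consider
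\be
\mathcal I=\int d^2x\ \partial_y\partial_{\bar y}\,G\,\Big|_{y=x,\ \bar y=\bar x}\ ,
\ee
with $d^2x=d\,{\rm Re}\,x\;d\,{\rm Im}\,x$. This is the analogue, for arbitrary spins,
of the integrated correlator of the K3 sigma model studied in \cite{LSWY}. By
(\ref{vanish}) the integrand receives no contribution from $g\geq2$.

The integral needs to be regularised near $x=x_i$. We avoid the choice of a scheme by
taking the difference $\Delta$ of the integrands for two different seed tori. The
spheres then drop out, since they do not depend on the moduli. (The same is true for
the disconnected terms, which are products of two-point functions.) A cover of genus
one has $d=J$, and (\ref{leading}) gives
\be
\partial_y\partial_{\bar y}G_\Gamma\,\Big|_{y=x,\ \bar y=\bar x}
=\frac{4\pi^2J^2}{w_1w_2w_3w_4}\,
\Bigl|\frac{\partial\tau}{\partial x}\Bigr|^2\,\Theta(\tau)\ .
\ee
Here $|\partial_x\tau|^2$ is the Jacobian from $x$ to $\tau$, and
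$\Theta(\tau)\,d^2\tau$ is modular invariant. The integral over $x$ and the sum over
covers thus combine into $D$ copies of the fundamental domain $\mathcal F$. The number
$D$ is the degree of the map $(x,\Gamma)\mapsto\tau\in\mathcal F$, where each cover is
weighted by $1/|\Aut\Gamma|$. For all $N\geq J$ we obtain the exact result
\be\label{integrated}
\Delta\mathcal I=4\pi^2J^2D\,\frac{N!}{(N-J)!}\,
\prod_{i=1}^4\sqrt{\frac{(N-w_i)!}{w_i\,N!}}\ \int_{\mathcal F}d^2\tau\,
\Delta\Theta(\tau)\ .
\ee
The integral converges absolutely because $\Delta\Theta$ decays exponentially at the
cusp. The degree is calculated in Appendix~\ref{app}. In terms of $\kappa_1=a+b+c$,
$\kappa_2=ab+bc+ca$ and $\kappa_3=abc$, it equals
\begin{multline}\label{D}
D=\frac{e(e^2-1)}6\biggl[\frac{(4e^2-1)(e^2+3)}{35}
+\frac{e^2+1}{5}\,\kappa_1(2e+\kappa_1)\\
+\Bigl(\frac{4e^2-1}5+\frac{e\,\kappa_1}2\Bigr)\kappa_2
+\Bigl(\frac{3e}2+\kappa_1\Bigr)\kappa_3\biggr]\ .
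\end{multline}
For four equal twists, for instance, $D=w(w^2-1)(4w^2-1)(w^2+3)/210$. Covers of all
genera up to $w-1$ contribute to this correlator, but a single torus integral captures
the moduli dependence of $\mathcal I$.

\section{Conclusion}\label{sec:concl}

We have shown that the loop expansion of BPS correlators in
$\text{Sym}_N(\mathbb{T}^4)$ is also an expansion in $y-x$, with each loop costing one
power per chirality. For the states $\sigma^-_w$ this determines exactly which genera
contribute, for any number of insertions. It also fixes the moduli dependence of an
integrated four-point function at finite $N$.

The normalised formulae and the sharpness of the rule were derived in the orbifold. On
the worldsheet the vanishing statements follow from the identification of \cite{GN},
and up to one unit from a Ward identity alone. We have not calculated the higher genus
worldsheet measure, for which (\ref{det}) is a prediction. It would also be interesting
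to know whether the bounds for K3 and for non-BPS states are attained, and how
(\ref{integrated}) changes away from the orbifold point.

\appendix

\section{Counting the Genus One Covers}\label{app}

In this appendix we derive (\ref{D}). The corresponding genus zero covers were counted
in \cite{LO}. We determine $D$ by counting the poles of the modular invariant
$j(\tau)$, which can only occur as $x\to x_1,x_2,x_3$. If
$e^{2\pi i\tau}\sim(x-x_i)^{\gamma}$ on a given branch, then $D$ is the sum of
$\gamma/|\Aut\Gamma|$ over the three limits and over all covers at a nearby value of
$x$.

As $x\to x_3$ the base splits into two spheres. The components of the cover are the
orbits of $\langle\pi_1,\pi_2\rangle$ and of $\langle\pi_3,\pi_4\rangle$, and its nodes
are the cycles of $\pi_1\pi_2$. A pole of $j(\tau)$ arises precisely if the dual graph
has a loop. Trivial sheets have only one node, and so do the two orbits of a pair of
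disjoint cycles. There must therefore be one non-trivial component on each side. Both
are spheres, and they meet in two nodes, corresponding to cycles of lengths $m_1$ and
$m_2$. All other cycles of $\pi_1\pi_2$ have length one, since a letter that is moved by
$\pi_1\pi_2=(\pi_3\pi_4)^{-1}$ belongs to both components. The two nodes have plumbing
parameters proportional to $(x-x_3)^{1/m_1}$ and $(x-x_3)^{1/m_2}$, and hence
\be
\gamma=\frac1{m_1}+\frac1{m_2}\ .
\ee

The first component is described by a planar graph whose edges are the letters. It has
two vertices of valencies $w_1$ and $w_2$ that are joined by $h$ edges, and all other
edges are leaves. Its $h$ faces are the cycles of $\pi_1\pi_2$, and a face with $l$
leaves is a cycle of length $l+1$. Thus all leaves lie in the two distinguished faces,
and $h-1=\frac12(w_1+w_2-m)$ with $m=m_1+m_2$.

Let us label these two faces; the graph then has no automorphisms. There are $h-1$
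relative positions of the faces. A distribution of the leaves is a $2\times2$ matrix of
non-negative integers with row sums $w_1-h$, $w_2-h$ and column sums $m_1-1$, $m_2-1$.
The number of such matrices exceeds the smallest of these four sums by one. The number
of graphs is therefore
\be
L_{12}=\tfrac12(w_1+w_2-m)\,\min\bigl(m_1,m_2,\tfrac12(m-|w_1-w_2|)\bigr)\ ,
\ee
provided that both factors are positive integers, and similarly for $L_{34}$. The
labelled cycles can be glued in $m_1m_2$ ways. Dividing by two to remove the labelling,
the limit $x\to x_3$ contributes
\be
\frac12\sum_{m_1,m_2}m_1m_2\,\gamma\,L_{12}L_{34}
=\sum_m\frac m2\sum_{m_1+m_2=m}L_{12}L_{34}\ .
\ee

By (\ref{abc}), the numbers $|w_1-w_2|$ and $|w_3-w_4|$ equal $b+c$ and $|b-c|$ in some
order, while $w_1+w_2$ and $w_3+w_4$ equal $J+2\pm a$. We can thus write $m=2u+b+c$ and
$v=e-u$, with $1\leq u\leq e-1$. The first factors of $L_{12}$ and $L_{34}$ multiply to
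$v(v+a)$. For the second factors we set $u'=u+\min(b,c)\leq m/2$. Splitting the sum at
$u$ and $u'$, we find
\begin{align}
\sum_{m_1+m_2=m}\min(m_1,m_2,u)\min(m_1,m_2,u')
&=2\sum_{l=1}^ul^2+2u\sum_{l=u+1}^{u'}l+uu'(m-1-2u')\nonumber\\
&=u\Bigl[(u+b)(u+c)-\frac{u^2-1}3\Bigr]\ .
\end{align}
The other two limits are obtained by permuting $a,b,c$ cyclically, so that
\be
D=\frac12\sum_{\rm cyc}\ \sum_{u=1}^{e-1}uv\,(v+a)(2u+b+c)
\Bigl[(u+b)(u+c)-\frac{u^2-1}3\Bigr]\ .
\ee
We perform the cyclic sum and symmetrise in $u\leftrightarrow v$. With $\varpi=uv$ this
leads to
\begin{multline}
D=\sum_{u=1}^{e-1}\varpi\,\Bigl[\varpi(e^2+1-2\varpi)
+\frac e3(e^2+1+\varpi)\,\kappa_1+\varpi\,\kappa_1^2\\
+\frac{4e^2+1-8\varpi}3\,\kappa_2+\frac e2\,\kappa_1\kappa_2
+\Bigl(\frac{3e}2+\kappa_1\Bigr)\kappa_3\Bigr]\ .
\end{multline}
Eq.~(\ref{D}) now follows from
\be
\sum_u\varpi=\frac{e(e^2-1)}6\ ,\qquad
\frac{\sum_u\varpi^2}{\sum_u\varpi}=\frac{e^2+1}5\ ,\qquad
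\frac{\sum_u\varpi^3}{\sum_u\varpi}=\frac{3e^4+3e^2+10}{70}\ .
\ee

As a check, take the twists $(2,2,w,w)$, for which $e=2$, $a=w-2$ and $b=c=0$. Then
(\ref{D}) gives $D=w^2-1$. On the other hand, a degree $w$ map from a given torus with
two totally ramified points is determined by their difference, which is a non-zero
$w$-torsion point. The two labellings of the simple branch points are compensated by
the involution $z\mapsto-z$, and so the direct count is also $w^2-1$.

\end{document}
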